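\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Tn}{\mathbf{T}_n}
\newcommand{\Sn}{\mathbf{S}_n}
\newcommand{\join}[2]{[#1\mathbin{\bullet\!\!-}#2]}

\title{A short proof of the reversibility criterion\\ for multi-type Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be a strongly connected Galton--Watson measure in which the type of a vertex consists of its parent's label and its own. Altok showed that the root can be given a law that makes simple random walk reversible if and only if $\nu$ satisfies a support condition and a cycle condition. We give a short, self-contained proof. Our unknown is the joint law of the two labels on the first edge crossed by the walk, and the cycle condition produces it as a potential on the finite set of types. The same method recovers Altok's multinomial description of the case in which the types are the labels themselves.
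\end{abstract}

\section{Introduction}

The tree seen from the position of a simple random walker evolves as a Markov chain on rooted trees. A probability measure is reversible for this chain exactly when biasing it by the reciprocal of the degree of the root gives a unimodular measure (see~\cite{AL}). For Galton--Watson trees with one type, Lyons, Pemantle and Peres~\cite{LPP} found a reversible measure, the augmented Galton--Watson measure. It is obtained by joining the roots of two independent trees by an edge (see also \cite[Example~1.1]{AL}).

With several types there may be no such measure. Altok settled the deterministic case in~\cite{A10}. In \cite[Theorem~3.5]{A13} he characterized the strongly connected Galton--Watson measures $\nu$, with ordered pairs of labels as types, that describe the descendant subtrees of some reversible measure $\mu$. His proof, the only one we know of, first reduces reversibility to an equation for each pair of adjacent neighborhoods, by counting isomorphic subtrees in cylinder sets and applying the $\pi$--$\lambda$ theorem. It then constructs the law of the neighbors of the root given its label, and after that the law of the label, with a consistency check for each.

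The closest later work goes in the opposite direction, from the law at the root to the offspring laws. Bordenave and Caputo \cite[Proposition~1.1]{BC} start from a neighborhood distribution whose matrix of expected edge counts is symmetric, define offspring laws by size-biasing, and prove that the resulting tree is unimodular. Delgosha and Anantharam~\cite{DA} extend the construction to marked trees, and Pluska and Malhotra~\cite{PM} use a similar symmetry condition to describe the Galton--Watson trees that arise as local limits.

We take as our unknown the probability $w_{i,j}$ that the first step goes from label $i$ to label $j$. Cutting the edge just crossed shows that reversibility amounts to one linear relation between $w$ and the law at the root (see Lemma~\ref{lem:cut}). This relation is the counterpart of the size-biasing formula of~\cite{BC}, and the two independent halves are those of~\cite{LPP}. We then find $w$ by the usual argument for Kolmogorov's cycle criterion (see Lemma~\ref{lem:potential} and \cite[Section~1.5]{K}). Neither idea is new, and each is proved below in a few lines.

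What shortens the proof is that Altok's cycles are the closed walks of a graph on the \emph{types}, and that $w$ is a potential on this graph (see Theorem~\ref{thm:main} and Example~\ref{ex:altok}). The graph is strongly connected by hypothesis, and its backtracking arrows force $w$ to be symmetric. It has finitely many vertices, so $w$ can be normalized. A potential on the possibly infinite set of neighborhoods, which is what Kolmogorov's criterion gives when applied directly, would still have to be shown summable. We count no subtrees and use no theorem about unimodular measures.

When the types are the labels themselves, the same linear relation says that one neighbor's label is independent of the others. This gives the second theorem of~\cite{A13} (see Theorem~\ref{thm:special}).

\section{Definitions and notations}

Let $[n]:=\{1,\dots,n\}$. We write $\Tn$ for the space of locally finite rooted trees with vertex labels in $[n]$, up to isomorphisms that preserve the root and the labels. For $U,U'\in\Tn$, the tree $\join{U}{U'}$ consists of $U$, $U'$ and an edge between their roots, and its root is that of $U$.

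Let $\Sn:=\{0,1,2,\dots\}^n$, with unit vectors $\be_1,\dots,\be_n$, and let $|\bc|:=\sum_j c_j$. A \emph{star} is a pair $(i,\bc)\in[n]\times\Sn$ with $\bc\neq\mathbf{0}$. A vertex has star $(i,\bc)$ if its label is $i$ and, for each $j$, exactly $c_j$ of its neighbors have label $j$.

A vertex with label $j$ whose parent has label $i$ has \emph{type} $(i,j)$. A Galton--Watson measure $\nu$ has a set of types $E\subseteq[n]^2$ and an offspring law $\nu_{i,j}$ on $\Sn$ for each $(i,j)\in E$. Here $\nu_{i,j}(\ba)$ is the probability that a vertex of type $(i,j)$ has $a_k$ children of type $(j,k)$ for each $k$. We assume nothing about the moments or the size of the support of these laws. We set $\nu_{i,j}(\ba):=0$ if $(i,j)\notin E$ or if $\ba$ has a negative coordinate.

Call $(j,k)$ a \emph{successor} of $(i,j)$ if $\nu_{i,j}(\ba)>0$ for some $\ba$ with $a_k>0$. Successors belong to $E$, and $\nu$ is \emph{strongly connected} if each type leads to each other type through successors. We discard labels that occur in no type. We also leave out the degenerate case $E=\{(i,j)\}$ with $i\ne j$, in which no vertex can have a child.

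Let $G_{i,j}$ be the law on $\Tn$ of the Galton--Watson tree grown from one vertex of type $(i,j)$. Its root has label $j$ and offspring law $\nu_{i,j}$. Given the offspring, the subtrees of the children are independent, with law $G_{j,k}$ at a child labeled $k$.

For a probability measure $\mu$ on $\Tn$, we write $\mu\sim\nu$ if $\mu$ can be sampled as follows. Choose the star $(i,\bc)$ of the root from some law $\pi$, under which $(i,j)\in E$ whenever $c_j>0$. Then give the neighbors of the root independent descendant subtrees, with law $G_{i,j}$ at a neighbor labeled $j$. We call $\pi$ the \emph{star law} of $\mu$, and we put $\mu(i):=\sum_{\bc}\pi(i,\bc)$. The root is never isolated, so the walk is defined.

Let $(T,o)$ have law $\mu$ and let $o'$ be a uniformly chosen neighbor of $o$. The measure $\mu$ is \emph{reversible} for simple random walk if $\bigl((T,o),(T,o')\bigr)$ and $\bigl((T,o'),(T,o)\bigr)$ have the same law.

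Finally, a \emph{symmetric weight} is a probability distribution $w$ on $E$, extended by zero to $[n]^2$, such that $w_{i,j}=w_{j,i}$ for all $i,j$.

\section{Main results}

We begin with the only argument that involves trees. It does not require strong connectivity.

\begin{lemma}\label{lem:cut}
Let $\mu\sim\nu$ have star law $\pi$. Then $\mu$ is reversible if and only if there is a symmetric weight $w$ such that
\begin{equation}\label{eq:balance}
\pi(i,\bc)\,\frac{c_j}{|\bc|}=w_{j,i}\,\nu_{j,i}(\bc-\be_j)
\qquad\text{for all stars $(i,\bc)$ and all $j\in[n]$.}
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:balance} is the probability of the event
\[
A:=\{o\text{ has star }(i,\bc)\text{ and }o'\text{ has label }j\}.
\]

Suppose that $\mu$ is reversible. Then the joint law $w$ of the labels of $o$ and $o'$ is a symmetric weight. The right side of \eqref{eq:balance} is the probability that $o$ has label $j$ and $o'$ has star $(i,\bc)$. This is the event $A$ with $o$ and $o'$ exchanged, so \eqref{eq:balance} holds.

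Conversely, assume \eqref{eq:balance}. Delete the edge $oo'$, and let $U$ and $U'$ be the two components, rooted at $o$ and $o'$. Given the star of $o$, we may choose $o'$ before sampling the descendant subtrees. So given $A$, the root of $U$ has offspring $\bc-\be_j$, the subtree at each of its children labeled $k$ has law $G_{i,k}$, the tree $U'$ has law $G_{i,j}$, and all these trees are independent. Since $A$ has probability $w_{j,i}\,\nu_{j,i}(\bc-\be_j)$, summing over $\bc$, $i$ and $j$ shows that $(U,U')$ has law
\begin{equation}\label{eq:halves}
\sum_{i,j:\ w_{j,i}>0}w_{j,i}\;G_{j,i}\otimes G_{i,j}.
\end{equation}
As $w$ is symmetric, $(U',U)$ has the same law. Since $(T,o)=\join{U}{U'}$ and $(T,o')=\join{U'}{U}$, the measure $\mu$ is reversible.
\end{proof}

The next lemma is the standard step in the proof of Kolmogorov's criterion. Consider a directed graph, possibly with loops and multiple arrows, in which each arrow carries a positive number, its \emph{gain}. The gain of a directed walk is the product of the gains of its arrows.

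\begin{lemma}\label{lem:potential}
If the graph is strongly connected and every closed walk has gain $1$, then there is a positive function $w$ on the vertices such that every arrow from $s$ to $t$ has gain $w(t)/w(s)$.
\end{lemma}

\begin{proof}
Fix a vertex $s_0$. All walks from $s_0$ to $t$ have the same gain, because one walk from $t$ back to $s_0$ closes each of them. Let $w(t)$ be this gain. Appending an arrow from $s$ to $t$ to a walk from $s_0$ to $s$ gives the claim.
\end{proof}

A \emph{cycle} is a sequence of stars $x_p=(i_p,\bc(p))$, $1\le p\le m$, with $m\ge1$ and indices read modulo $m$, such that
\[
c(p)_{i_{p+1}}>0\quad\text{and}\quad\nu_{i_p,i_{p+1}}\bigl(\bc(p+1)-\be_{i_p}\bigr)>0\qquad\text{for all }p.
\]
The first inequality is needed for the product below to be defined; in~\cite{A13} it is imposed where that product is introduced, in equation~(3.13). We can now state and prove \cite[Theorem~3.5]{A13}.

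\begin{theorem}[Altok]\label{thm:main}
Let $\nu$ be a strongly connected Galton--Watson measure with types in $[n]^2$. A reversible measure $\mu\sim\nu$ exists if and only if both of the following hold.
\begin{itemize}
\item[\textup{(i)}] If $\nu_{j,i}(\bc-\be_j)>0$ and $c_k>0$, then $\nu_{k,i}(\bc-\be_k)>0$.
\item[\textup{(ii)}] Every cycle of distinct stars satisfies
\begin{equation}\label{eq:cycle}
\prod_{p=1}^{m}
\frac{\nu_{i_p,i_{p+1}}\bigl(\bc(p+1)-\be_{i_p}\bigr)}{\nu_{i_{p+1},i_p}\bigl(\bc(p)-\be_{i_{p+1}}\bigr)}\,
\frac{c(p)_{i_{p+1}}}{c(p+1)_{i_p}}=1.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
For a star $x=(i,\bc)$ with $c_j>0$, put $r_j(x):=\nu_{j,i}(\bc-\be_j)/c_j$. Under (i), every term in \eqref{eq:cycle} is positive, and collecting the terms that involve $\bc(p)$ turns \eqref{eq:cycle} into
\begin{equation}\label{eq:regrouped}
\prod_{p=1}^{m}\frac{r_{i_{p-1}}(x_p)}{r_{i_{p+1}}(x_p)}=1.
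\end{equation}

($\Rightarrow$) Take $\pi$ and $w$ as in Lemma~\ref{lem:cut}. Suppose that $w_{j,i}>0$, $\nu_{j,i}(\bc-\be_j)>0$ and $c_k>0$. Equation \eqref{eq:balance} for $j$ gives $\pi(i,\bc)>0$, and then \eqref{eq:balance} for $k$ gives
\[
w_{i,k}=w_{k,i}>0\qquad\text{and}\qquad\nu_{k,i}(\bc-\be_k)>0.
\]
By the first inequality, the support of $w$ is closed under taking successors, so it is all of $E$. The second inequality is therefore (i). For $x=(i,\bc)$ as above, both $w_{j,i}\,r_j(x)$ and $w_{i,k}\,r_k(x)$ equal $\pi(x)/|\bc|$, so
\begin{equation}\label{eq:ratio}
\frac{r_j(x)}{r_k(x)}=\frac{w_{i,k}}{w_{j,i}}.
\end{equation}
The $p$th factor of \eqref{eq:regrouped} is thus $w_{i_p,i_{p+1}}/w_{i_{p-1},i_p}$. The product telescopes, which proves (ii).

($\Leftarrow$) Let $F$ be the set of stars $(i,\bc)$ such that $\nu_{j,i}(\bc-\be_j)>0$ for some $j$. By (i), we have $(k,i)\in E$ if and only if $c_k>0$ for some $(i,\bc)\in F$. By strong connectivity, each $(i,k)\in E$ with $i\ne k$ is a successor of some type, and this provides such a star. Hence $(i,k)\in E$ implies $(k,i)\in E$.

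Define a directed graph on $E$ as follows. For each $x=(i,\bc)\in F$ and all $j,k$ with $c_j,c_k>0$, including $j=k$, draw an arrow
\[
(j,i)\xrightarrow{\ x\ }(i,k)\qquad\text{with gain }r_j(x)/r_k(x).
\]
There is an arrow from each type to each of its successors, so the graph is strongly connected. The stars along a closed walk form a cycle, and the gain of the walk is the product in \eqref{eq:regrouped}, or equivalently in \eqref{eq:cycle}. If the stars are distinct, this product is $1$ by (ii). Otherwise the cycle splits at a repeated star into two shorter cycles, and the product in \eqref{eq:cycle} splits with it, since its $p$th factor depends only on $(x_p,x_{p+1})$. By induction, every closed walk has gain~$1$.

Lemma~\ref{lem:potential} now gives a positive $w$ on $E$ that satisfies \eqref{eq:ratio} on every arrow. As $E$ is finite, we can scale $w$ to have sum $1$. Taking $k=j$ in \eqref{eq:ratio} shows that $w$ is a symmetric weight. Then \eqref{eq:ratio} says that, for $x=(i,\bc)\in F$, the number
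\[
\pi(x):=|\bc|\,w_{j,i}\,r_j(x)
\]
is the same for all $j$ with $c_j>0$. Put $\pi:=0$ outside $F$. Equation \eqref{eq:balance} holds by this definition, both sides being zero if $x\notin F$ or $c_j=0$. Summing it over $j$ and all stars gives $\sum_x\pi(x)=\sum_{i,j}w_{j,i}=1$. Moreover, $(i,j)\in E$ whenever $(i,\bc)\in F$ and $c_j>0$. So $\pi$ is the star law of a measure $\mu\sim\nu$, and $\mu$ is reversible by Lemma~\ref{lem:cut}.
\end{proof}

The proof also identifies $\mu$ as a multi-type augmented Galton--Watson measure, and shows that it meets the standing requirement of~\cite{A13} that every label occur at the root.

\begin{corollary}\label{cor:unique}
The measure $\mu$ in Theorem~\ref{thm:main} is unique when it exists, and $\mu(i)=\sum_j w_{j,i}>0$ for all $i$. It is the law of $\join{U}{U'}$, where $(j,i)$ is chosen from $w$ and then $U$ and $U'$ are chosen independently from $G_{j,i}$ and $G_{i,j}$.
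\end{corollary}

\begin{proof}
Equation \eqref{eq:ratio} fixes the ratio of the weights of a type and of each of its successors. By strong connectivity it determines the probability distribution $w$, which is positive on $E$. The rest follows from \eqref{eq:halves}.
\end{proof}

\begin{example}\label{ex:altok}
The offspring laws of \cite[Example~3.6]{A13} are
\begin{gather*}
\nu_{1,1}(0,1)=\tfrac37,\qquad \nu_{1,1}(1,1)=\tfrac47,\qquad
\nu_{2,1}(1,0)=\tfrac35,\qquad \nu_{2,1}(2,0)=\tfrac25,\\
\nu_{1,2}(0,1)=1,\qquad \nu_{2,2}(1,0)=\tfrac13,\qquad \nu_{2,2}(0,2)=\tfrac23.
\end{gather*}
Here $F$ consists of $(1,(1,1))$, $(1,(2,1))$, $(2,(1,1))$ and $(2,(0,3))$. For a symmetric weight, \eqref{eq:ratio} at the first three stars reads
\[
\tfrac37w_{1,1}=\tfrac35w_{1,2},\qquad \tfrac27w_{1,1}=\tfrac25w_{1,2},\qquad w_{1,2}=\tfrac13w_{2,2},
\]
and the fourth star imposes nothing. The solution is $(w_{1,1},w_{1,2},w_{2,1},w_{2,2})=\frac1{32}(7,5,5,15)$. The reversible measure gives the four stars probabilities $\frac3{16},\frac3{16},\frac5{16},\frac5{16}$.
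\end{example}

\section{A special case}

Now let $\nu$ have the labels themselves as types, with offspring laws $\nu_1,\dots,\nu_n$ on $\Sn$. Strong connectivity now means that each label can have descendants with each other label. We define $\mu\sim\nu$ by taking $E=[n]^2$ and $\nu_{j,i}:=\nu_i$ in Section~2, so that Lemma~\ref{lem:cut} applies.

Let $q_i(d)$ be the probability that a vertex labeled $i$ has $d$ children. For a stochastic matrix $(p_{i,j})$, denote the multinomial probabilities by
\[
M_i(\ba):=|\ba|!\prod_{j\in[n]}\frac{p_{i,j}^{a_j}}{a_j!}.
\]
The following is \cite[Theorem~4.1]{A13}.

\begin{theorem}[Altok]\label{thm:special}
Let $\nu$ be a strongly connected Galton--Watson measure with set of types $[n]$. A reversible measure $\mu\sim\nu$ exists if and only if there is a stochastic matrix $(p_{i,j})$ such that
\begin{equation}\label{eq:multinomial}
\nu_i(\ba)=q_i(|\ba|)\,M_i(\ba)\qquad\text{for all $i\in[n]$ and $\ba\in\Sn$,}
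\end{equation}
and
\begin{equation}\label{eq:kolmogorov}
\prod_{s=1}^{m}p_{i_s,i_{s+1}}=\prod_{s=1}^{m}p_{i_{s+1},i_s}\qquad\text{whenever }i_{m+1}=i_1.
\end{equation}
In this case $\mu$ is unique, and it is determined by
\begin{equation}\label{eq:root}
\mu(i)\,p_{i,j}=\mu(j)\,p_{j,i},\qquad \pi(i,\bc)=\mu(i)\,q_i(|\bc|-1)\,M_i(\bc).
\end{equation}
\end{theorem}

\begin{proof}
($\Rightarrow$) Take $\pi$ and $w$ as in Lemma~\ref{lem:cut}. Summing \eqref{eq:balance} gives $\mu(i)=\sum_jw_{j,i}$. Suppose that $w_{j,i}>0$, $\nu_i(\ba)>0$ and $a_k>0$. Then \eqref{eq:balance} gives first $\pi(i,\ba+\be_j)>0$ and then $w_{i,k}=w_{k,i}>0$. By strong connectivity, $\mu(i)>0$ for all $i$. Put $p_{i,j}:=w_{i,j}/\mu(i)$. The symmetry of $w$ is the first equation in \eqref{eq:root}, and multiplying it around a closed sequence of labels gives \eqref{eq:kolmogorov}.

Condition on the root having label $i$, and list the labels of its neighbors in uniformly random order as $L_0,L_1,\dots,L_D$. By \eqref{eq:balance}, the probability that $L_0=j$ and that $L_1,\dots,L_D$ have label counts $\ba$ is $p_{i,j}\,\nu_i(\ba)$. Given this event, all arrangements of $L_1,\dots,L_D$ are equally likely. Hence $D$ has law $q_i$ and, given $D$, the label $L_0$ has law $(p_{i,j})_j$ and is independent of $(L_1,\dots,L_D)$. The list is exchangeable given $D$, so every entry has this law and is independent of all the others. Thus the entries are i.i.d.\ given $D$. Counting the labels among $L_1,\dots,L_D$ gives \eqref{eq:multinomial}, and counting them among $L_0,\dots,L_D$ gives the second equation in \eqref{eq:root}.

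($\Leftarrow$) Draw an arrow from $i$ to $j$ when $p_{i,j}>0$. This graph is strongly connected by \eqref{eq:multinomial}. So each arrow lies on a closed walk, and \eqref{eq:kolmogorov} shows that its reverse is also an arrow. Lemma~\ref{lem:potential}, with gains $p_{i,j}/p_{j,i}$, gives a probability vector $(\mu(i))_i$ for which $w_{i,j}:=\mu(i)\,p_{i,j}$ is a symmetric weight. Define the star law $\pi$ by \eqref{eq:root}. Since
\[
M_i(\bc)\,\frac{c_j}{|\bc|}=p_{i,j}\,M_i(\bc-\be_j)\qquad\text{when }c_j>0,
\]
equation \eqref{eq:balance} holds, and $\mu$ is reversible.

Finally, $\nu$ determines $(p_{i,j})$. This is trivial for $n=1$, and for $n>1$ it follows from \eqref{eq:multinomial} because strong connectivity forces $q_i(0)<1$ for all $i$. As the graph above is strongly connected, \eqref{eq:root} then determines $(\mu(i))_i$ and $\pi$.
\end{proof}

\end{document}
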